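\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}
\newcommand{\n}{{\bf n}}
\newcommand{\Z}{{\bf Z}}
\begin{document}

\title{A short proof of coexistence in the two-type Richardson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the two-type Richardson model, two infections spread at equal rates on
$\Z^2$, and each site keeps the type which reaches it first.
H\"aggstr\"om and Pemantle showed that, starting from two neighbouring sites,
both types grow forever with probability at least $(4\mu-1)/3$, where $\mu$
is the time constant. We give a short proof which improves this bound to
$\mu$. It uses only a telescoping sum, the symmetries of the lattice, and the
lack of memory of the four edges at the origin. The corresponding bound for
the tree of infection to have two ends is obtained on the way, and a brief
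separate argument shows that coexistence is possible from any two sites.
\end{abstract}

\section{Introduction and statements of results}

Give the nearest neighbour edges of $\Z^2$ independent exponential passage
times with mean one, and let $T(x,y)$ be the least total time of a path from
$x$ to $y$. All paths are taken to be self-avoiding. Almost surely, any two
sites are joined by a unique fastest path; see \cite{ADH} for this and other
basic facts about first passage percolation. Put $\0=(0,0)$, $\1=(1,0)$ and
$\n=(n,0)$. By subadditivity, the limit
\[
\mu(z)=\lim_{n\to\infty}\frac{E\,T(\0,nz)}{n}
\]
exists for each $z\in\Z^2$. The number $\mu=\mu(\1)$ is the time constant;
by Kingman's theorem it is also the a.s.\ limit of $T(\0,\n)/n$. The straight
path shows that $\mu\leq1$. A standard first moment estimate, written out in
Section 2, shows that
\begin{equation}\label{quarter}
\mu(z)>\tfrac14\qquad\mbox{for all } z\in\Z^2\setminus\{\0\}.
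\end{equation}

The fastest paths from $\0$ to all other sites form a spanning tree $\Gamma$,
the {\bf tree of infection}. Its number of ends $K(\Gamma)$ is the number of
infinite paths in $\Gamma$ that start at $\0$.

\medskip\noindent
{\bf Theorem 1.1:}
\[
P(K(\Gamma)\geq2)\;\geq\;\mu\;\geq\;\tfrac{4\mu-1}{3}\;>\;0.
\]

Our main subject is the {\bf two-type Richardson model} of H\"aggstr\"om and
Pemantle \cite{HP}. An infection of type 1 starts at $\0$, and one of type 2
at a site $z\neq\0$. An infected site keeps its type forever, and passes it
to each healthy neighbour at rate one. In terms of passage times, a site $x$
receives type 1 if $T(\0,x)<T(z,x)$, and type 2 if $T(\0,x)>T(z,x)$. Let $A$
be the event of {\bf coexistence}, that each type is received by infinitely
many sites, and let $P_{\0,z}(A)$ be its probability.

\medskip\noindent
{\bf Proposition 1.2:} {\sl For every $z\neq\0$ we have $P_{\0,z}(A)>0$.}

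\medskip\noindent
The main result is an explicit bound for neighbouring sources.

\medskip\noindent
{\bf Theorem 1.3:}
\[
P_{\0,\1}(A)\;\geq\;\mu\;\geq\;\tfrac{4\mu-1}{3}\;>\;0.
\]

These three results were proved in \cite{HP}, the two theorems with the bound
$(4\mu-1)/3$. With Janson's estimate $\mu>0.298$ \cite{J}, that bound gives
$P_{\0,\1}(A)>0.064$, while the bound $\mu$ gives $P_{\0,\1}(A)>0.298$.

The proof in \cite{HP} compares infection rates in a wide strip, by means of
a classification of the patterns that can occur in two adjacent rows. Further
proofs of coexistence were found by Garet and Marchand \cite{GM} and Hoffman
\cite{H1}, who treat much more general passage times, and by Deijfen and
H\"aggstr\"om \cite{DH2}; see the survey \cite{DH3}. The short arguments in
\cite{GM} and \cite{DH2} give coexistence for some suitably chosen pair of
sources. To reach a prescribed pair, they need a second theorem, proved by
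rebuilding the configuration around the sources \cite{DH1,GM,HP}, and this
route does not give the bound $(4\mu-1)/3$. To our knowledge, the original
proof of that bound has been the only one, and the bound $\mu$ in Theorem 1.3
is new. Much more than Theorem 1.1 is now known about the tree (Hoffman
\cite{H2} obtains four ends); we include it because it takes no extra work.

We shall study the first step of a fastest path. Let $V$ be the set of the
four neighbours of $\0$. For $x\neq\0$, let $g(x)\in V$ be the site that
follows $\0$ on the fastest path from $\0$ to $x$. Put
\[
N=\{v\in V: g(x)=v\mbox{ for infinitely many }x\},
\qquad
C=\{\1\in N,\ |N|\geq2\}.
\]
Thus $N$ lists the infinite branches of $\Gamma$ at the origin, and $C$ is
the event that the branch through $\1$ and at least one other branch are
infinite.

\medskip\noindent
{\bf Proposition 1.4:} $P(C)\geq\mu$.

\medskip\noindent
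An infinite branch contains an infinite path, by K\"onig's lemma. Since
$\frac14<\mu\leq1$, it follows that {\bf Proposition 1.4 implies Theorem
1.1}. For Theorem 1.3, we show that setting the passage time of the edge
$\{\0,\1\}$ to zero turns $C$ into the coexistence event, and does not lower
its probability.

Several ingredients are borrowed. The telescoping sum behind (\ref{tele})
below, and its use together with Fatou's lemma, are from \cite{GM}. The
differences of passage times appearing in it are the ones that define
Busemann functions, as in \cite{H1}. The use of a reflection, and the view of
the two types as branches of a single infection, are from \cite{HP}. Both
\cite{HP} and \cite{DH2} use infection rates to convert the time constant
into a probability; here this is done by the one-edge identity (\ref{edge}).
What we add is this use of (\ref{edge}), the comparison (\ref{compare}), and
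the short route to Proposition 1.2.

The exponential distribution is essential to the argument, but planarity is
not. With $2d$ neighbours in place of four, the same proof shows that on
$\Z^d$, $d\geq2$, neighbouring sources coexist with probability at least the
time constant of $\Z^d$. (On $\Z$, both quantities equal 1.) We do not treat
unequal infection rates, for which a proof of non-coexistence on $\Z^2$ is
given in the recent preprint \cite{AEK}.

Section 2 contains the proofs of (\ref{quarter}), Propositions 1.2 and 1.4,
and Theorem 1.3. The inequality $P_{\0,\1}(A)\geq\mu$ needs only the opening
paragraph of that section and its last two proofs.

\section{Proofs}

For $z\neq\0$, put $D_z(x)=T(\0,x)-T(z,x)$. By translation invariance,
$E\,D_z(nz)=E\,T(\0,nz)-E\,T(\0,(n-1)z)$. The averages of these numbers
telescope and tend to $\mu(z)$, so
\begin{equation}\label{tele}
\limsup_{n\to\infty}E\,D_z(nz)\geq\mu(z).
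\end{equation}
The lattice symmetry $x\mapsto z-x$ exchanges $\0$ and $z$, so
\begin{equation}\label{reflect}
\bigl(-D_z(x)\bigr)_{x\in\Z^2}
\quad\mbox{has the same law as}\quad
\bigl(D_z(z-x)\bigr)_{x\in\Z^2}.
\end{equation}

\medskip\noindent
{\bf Proof of (\ref{quarter}):}
The time $t(\gamma)$ of a path $\gamma$ with $k$ edges satisfies
$E\,e^{-5.5\,t(\gamma)}=6.5^{-k}$. Give steps to the right, left, up and down
the weights $4,\frac14,1,1$. Along any path from $\0$ to $x=(x_1,x_2)$, the
weights multiply to $4^{x_1}$. Jensen's inequality and a sum over paths give
\[
4^{x_1}e^{-5.5\,E\,T(\0,x)}
\leq 4^{x_1}E\,e^{-5.5\,T(\0,x)}
\leq\sum_{k\geq0}\Bigl(\frac{4+\frac14+1+1}{6.5}\Bigr)^k=26.
\]
By symmetry we may assume that $z_1\geq1$. Taking $x=nz$ and letting
$n\to\infty$, we get $\mu(z)\geq(\log4)/5.5>\frac14$. $\Box$

\medskip\noindent
{\bf Proof of Proposition 1.2:}
Let $L$ and $U$ be the lower and upper limits of $D_z(x)$ as $|x|\to\infty$.
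We have $|D_z(x)|\leq T(\0,z)$, which is integrable, so (\ref{tele}) and
Fatou's lemma give $EU\geq\mu(z)>0$. By (\ref{reflect}), $(L,U)$ has the law
of $(-U,-L)$. Hence $EL<0<EU$, and so $P(L<s<U)>0$ for some rational $s$. By
the same symmetry we may take $s\geq0$.

Add $s$ to the passage time of each of the four edges at $z$. This increases
$T(z,x)$ by exactly $s$ for all $x\neq z$, and does not decrease $T(\0,x)$.
Suppose that $L<s<U$ before the change. A site $x$ that had $D_z(x)>s$ now
receives type 2. If $x$ had $D_z(x)<s$, then the fastest path from $\0$ to
$x$ avoided $z$, since otherwise $D_z(x)=T(\0,z)\geq U>s$. In this case
$T(\0,x)$ is unchanged, and $x$ now receives type 1. There are infinitely
many sites of each kind, so the new configuration lies in $A$. By lack of
memory, its law is $P$ conditioned on the four passage times at $z$ exceeding
$s$. Therefore $P_{\0,z}(A)\geq e^{-4s}P(L<s<U)>0$. $\Box$

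\medskip\noindent
{\bf Proof of Proposition 1.4:}
Write $D=D_{\1}$. Let $\tau$ be the passage time of the edge $\{\0,\1\}$, and
let $T^*$ denote passage times with this edge removed. Fix $x\neq\0$, and put
$\Delta=T^*(\0,x)-T^*(\1,x)$, which is independent of $\tau$. We have
\begin{align*}
T(\0,x)&=\min\{T^*(\0,x),\ \tau+T^*(\1,x)\},\\
T(\1,x)&=\min\{T^*(\1,x),\ \tau+T^*(\0,x)\}.
\end{align*}
Hence $D(x)^+=\min\{\tau,\Delta^+\}$, and a.s.\ $g(x)=\1$ if and only if
$\tau<\Delta^+$. For every constant $c\geq0$,
\[
E\min\{\tau,c\}=1-e^{-c}=P(\tau<c).
\]
Conditioning on $\Delta$, we obtain
\begin{equation}\label{edge}
E[D(x)^+]=P(g(x)=\1).
\end{equation}

For $n\geq2$, let $C_n$ be the event that $g(\n)=\1$ and $g(\1-\n)\neq\1$. By
(\ref{reflect}) and (\ref{edge}),
\begin{align*}
E\,D(\n)&=E[D(\n)^+]-E[D(\1-\n)^+]\\
&=P(g(\n)=\1)-P(g(\1-\n)=\1)\;\leq\;P(C_n).
\end{align*}
If infinitely many $C_n$ occur, then $N$ contains $\1$ and one of the other
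three sites of $V$, so $C$ occurs. Fatou's lemma and (\ref{tele}) now give
$P(C)\geq\limsup_nP(C_n)\geq\mu$. $\Box$

\medskip\noindent
{\bf Proof of Theorem 1.3:}
For $v\in V$, let $\tau_v$ be the passage time of the edge $\{\0,v\}$. Let
$Q_v$ be the law of the configuration in which $\tau_v=0$, while all other
passage times are independent mean one exponentials. Let $T'$ denote passage
times with the site $\0$ removed. Then, for $x\neq\0$,
\begin{equation}\label{argmin}
g(x)\mbox{ is the site $v\in V$ that minimizes }\tau_v+T'(v,x).
\end{equation}
The minimizer is a.s.\ unique under $P$ and under each $Q_v$, so $N$ and $C$
are defined under all of these laws.

We first check that
\begin{equation}\label{same}
P_{\0,\1}(A)=Q_{\1}(C).
\end{equation}
The fastest path from the pair $\{\0,\1\}$ to a site $x\neq\0$ meets that
pair only at its starting point. So $x$ receives type 2 exactly when
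\[
T'(\1,x)<\min_{v\in V\setminus\{\1\}}\bigl(\tau_v+T'(v,x)\bigr).
\]
By (\ref{argmin}), this says that $g(x)=\1$ once $\tau_{\1}$ is set to zero,
and (\ref{same}) follows.

Next fix a nonempty set $S\subseteq V$, and subtract $\min_{u\in S}\tau_u$
from $\tau_v$ for each $v\in S$. The position of the minimum is uniform on
$S$. Given this position, the excesses of the other times in $S$ are
independent mean one exponentials, by lack of memory. So the new
configuration has law $|S|^{-1}\sum_{v\in S}Q_v$. By (\ref{argmin}), the
subtraction does not change $g(x)$ at any $x$ with $g(x)\in S$. If $N=S$,
this covers all but finitely many $x$, so $N=S$ afterwards as well. Hence
\begin{equation}\label{compare}
|S|\,P(N=S)\leq\sum_{v\in S}Q_v(N=S).
\end{equation}
Summing over all $S$ with $|S|\geq2$ gives
\[
\sum_{v\in V}P(v\in N,\ |N|\geq2)\leq\sum_{v\in V}Q_v(v\in N,\ |N|\geq2).
\]
By rotational symmetry, the left side is $4P(C)$ and the right side is
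$4Q_{\1}(C)$. With (\ref{same}) and Proposition 1.4, we conclude that
\[
P_{\0,\1}(A)=Q_{\1}(C)\geq P(C)\geq\mu.
\]
Finally, $\mu\geq\frac{4\mu-1}{3}>0$ because $\frac14<\mu\leq1$. $\Box$

\end{document}
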